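# An explicit four-sphere in $\mathbb C^4$ with only hyperbolic complex tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slapar and Strle used Gromov's $h$-principle to embed $S^4$ in $\mathbb C^4$ so that the CR-singular locus is a connected surface of genus two consisting of nondegenerate hyperbolic points. We give such an embedding by a polynomial formula of degree five and verify its properties by a short hand computation.

## 1. Introduction

Let $f:M^4\to\mathbb C^4$ be an embedding, let $p\in M$, and put $T=Df(T_pM)$. The point $p$ is *CR-singular* if $T\cap iT\neq0$, and *totally real* otherwise.

Suppose that $T\cap iT$ is a complex line, with linear coordinate $z$. Then $T+iT$ is the kernel of a complex linear form $\ell$, and $\ell\circ f$ has a critical point at $p$. Restrict its quadratic part to that line and write the result as
$$q(z)=\alpha z^2+\beta z\bar z+\delta\bar z^2 .$$
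The point is *nondegenerate* if $(\beta,\delta)\neq(0,0)$. Its *Bishop invariant* is then $\gamma=|\delta|/|\beta|\in[0,\infty]$. It is *elliptic* if $\gamma<1/2$ and *hyperbolic* if $\gamma>1/2$; see [2, 8].

**Previous results.** Webster [8] asked whether $S^4$ embeds in $\mathbb C^4$ without elliptic points. Slapar and Strle answered this as follows.

**Theorem A** ([7, Theorem 1.1]). *There is a smooth embedding $S^4\hookrightarrow\mathbb C^4$, smoothly isotopic to the standard embedding in $\mathbb R^8$, whose CR-singular locus is a connected surface of genus two consisting of nondegenerate hyperbolic points.*

To our knowledge, theirs is the only previous proof. It extends a local model both to an embedding and to a formal solution, and compares the two by obstruction theory for the Stiefel manifold $V_{8,4}$. The obstruction is computed using Webster's index formula and the relative $h$-principle for totally real immersions. The relative $h$-principle for totally real embeddings then produces the sphere, which is not explicit.

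**What is new.** We prove Theorem A by exhibiting the embedding, as Ahern and Rudin [1] did for a totally real $S^3\subset\mathbb C^3$.

Identify $\mathbb R^4$ with the quaternions, written $x=a+bI+cJ+dK=(a,b,c,d)$. The letter $i$ is reserved for the complex structure of $\mathbb C^4=\mathbb R^4+i\mathbb R^4$. Let
$$S^4=\{(x,t)\in\mathbb R^4\times\mathbb R:\ |x|^2+t^2=1\},$$
and identify $S^3$ with the equator $t=0$.

**Theorem 1.** *The map*
$$f(x,t)=x+\frac{it}{10}\,\bigl(t^2+xI\bar x\bigr)\bigl(t^2+\bar xJx\bigr)$$
*is an embedding $S^4\hookrightarrow\mathbb C^4$, smoothly isotopic to the standard one. Its CR-singular locus is*
$$\Sigma=\{x\in S^3:\ (1-4a^2)d=4abc\},$$
*a connected orientable surface of genus two. Every point of $\Sigma$ is nondegenerate hyperbolic, with Bishop invariant*
$$\gamma=\frac12+\frac{1+2a^2+2d^2}{101}.$$

The complete proof is in Sections 2 and 3. It uses no $h$-principle, obstruction theory or characteristic classes. The only topological input is that the genus of a surface can be read off from a Morse function.

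The idea is to replace the radial field in Whitney's immersed sphere $x+itx$ [9] by a vector field $W$ without zeros. This removes the double point. Complex tangencies appear where $W$ is tangent to $S^3$, and they are hyperbolic when the trajectory of $W$ touches $S^3$ quadratically from inside the ball. Boundary tangencies of vector fields were studied by Morse [6]; see also [5].

Slapar and Strle also prove convexity properties of their sphere [7, Theorem 1.2]. An appendix, not needed for Theorem A, recovers these after a local modification of $f$.

Throughout, $\xi\cdot\eta=\sum\xi_k\eta_k$ is bilinear, also for complex vectors, and $\|\cdot\|$ is the operator norm.

## 2. Spheres from vector fields

**Proposition 2.** *Let $W$ be a smooth, nowhere zero vector field on the closed unit ball of $\mathbb R^4$, with $|W|+\|DW\|<1$. Define $f_W:S^4\to\mathbb C^4$ by*
$$f_W(x,t)=x+itW(x).$$

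*(a) The map $f_W$ is an embedding, smoothly isotopic to the standard one.*

*(b) Its CR-singular points are exactly the points $p\in S^3$ with $p\cdot W(p)=0$.*

*(c) Each such point is nondegenerate, with Bishop invariant*
$$\gamma=\Bigl|\frac12-\frac{\kappa}{1+m}\Bigr|,$$
*where $m=|W(p)|^2$ and $\kappa$ is the derivative of $x\cdot W(x)$ at $p$ along the vector $W(p)$.*

*Proof.* (a) For any nowhere zero $W$, the map $f_W$ has the smooth left inverse
$$x+iy\longmapsto\bigl(x,\ y\cdot W(x)/|W(x)|^2\bigr),$$
so it is an embedding. The nowhere zero fields $W(sx)$, $0\le s\le1$, join $W$ to a nonzero constant, which can be moved to $(1,0,0,0)$ within $\mathbb R^4\setminus\{0\}$. This last field gives the standard embedding $(x,t)\mapsto(x,t,0,0,0)\in\mathbb R^8$.

(b) A point is CR-singular exactly when the complex-linear extension of $Df_W$ has a nonzero kernel. Put $A=\mathrm{Id}+it\,DW$, which is invertible because $\|DW\|<1$. The kernel consists of the vectors $(\xi,\tau)\in\mathbb C^4\times\mathbb C$ with
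$$x\cdot\xi+t\tau=0,\qquad A\xi+i\tau W=0,$$
where the first equation expresses tangency to $S^4$. Eliminating $\xi$, we see that the kernel is nonzero exactly when $t-i\,x\cdot A^{-1}W=0$. Since $A^{-1}=\mathrm{Id}-itA^{-1}DW$, this equation reads
$$t(1-E)-i\,x\cdot W=0,\qquad E=x\cdot A^{-1}(DW)W. \tag{1}$$
Now
$$|E|\le\frac{\|DW\|\,|W|}{1-\|DW\|}<1.$$
The real part of (1) therefore forces $t=0$, and (1) then says $x\cdot W=0$.

(c) At such a point $p$ we have $Df_W(\xi,\tau)=\xi+i\tau W(p)$ for $\xi\perp p$ and $\tau\in\mathbb R$. So $T=p^\perp\oplus i\mathbb R W(p)$ and $T\cap iT=\mathbb C W(p)$, and we may take $\ell(Z)=p\cdot Z$.

Write $x=p+\xi$. On $S^4$ we have $2p\cdot\xi=-|\xi|^2-t^2$. Hence, up to terms of third order,
$$p\cdot f_W-1=-\tfrac12\bigl(|\xi|^2+t^2\bigr)+it\,p\cdot DW(p)\xi .$$
The complex tangent line is given by $\xi=uW(p)$, with complex coordinate $z=u+it$. Since $\kappa=m+p\cdot DW(p)W(p)$, we obtain
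$$q=-\tfrac12(mu^2+t^2)+i(\kappa-m)ut .$$
Substituting $u=(z+\bar z)/2$ and $t=(z-\bar z)/2i$ gives
$$\beta=-\frac{1+m}{4}\neq0,\qquad \delta=\frac{1+m-2\kappa}{8}, \tag{2}$$
which proves (c). $\square$

## 3. Proof of Theorem 1

We have $f=f_W$ with $W=V/10$, where
$$V=PQ,\qquad P=1-|x|^2+xI\bar x,\qquad Q=1-|x|^2+\bar xJx .$$

**Step 1: the embedding.** The quaternions $xI\bar x$ and $\bar xJx$ are purely imaginary. So on the unit ball
$$|P|^2=|Q|^2=(1-|x|^2)^2+|x|^4\in(0,1].$$
The product rule gives $\|DP\|,\|DQ\|\le4$, and hence $\|DV\|\le8$. Thus $W$ has no zeros and $|W|+\|DW\|\le9/10$. By Proposition 2(a), $f$ is an embedding isotopic to the standard one.

**Step 2: the complex tangencies.** Let $|x|=1$. Then $V=x(I\bar x^2J)x$. From $\bar x^2=2a\bar x-1$ and $I\bar xJ=(-d,c,b,a)$ we get
$$I\bar x^2J=-\bar U,\qquad\text{where }\ U=(2ad,\ 2ac,\ 2ab,\ 2a^2-1).$$
Since $x\bar U+U\bar x=2\,x\cdot U$, it follows that
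$$V=-x\bar Ux=U+2hx,\qquad\text{where }\ h=-x\cdot U=(1-4a^2)d-4abc .$$
In particular $x\cdot V=h$ on $S^3$. By Proposition 2(b), the CR-singular locus is $\Sigma=S^3\cap\{h=0\}$.

Along $\Sigma$, the vector $V=U$ is a unit vector tangent to $S^3$. We compute
$$\nabla h=(-8ad-4bc,\ -4ac,\ -4ab,\ 1-4a^2),$$
$$U\cdot\nabla h=2hd-2d^2-8a^2|x|^2+6a^2-1 .$$
Therefore
$$V\cdot\nabla h=-(1+2a^2+2d^2)<0\qquad\text{on }\Sigma. \tag{3}$$
So Proposition 2(c) applies with $m=1/100$ and $\kappa=-(1+2a^2+2d^2)/100$. It gives the stated value of $\gamma$, which exceeds $1/2$.

**Step 3: the genus.** By (3), $\Sigma$ is a regular level set in $S^3$, hence a closed orientable surface. We find the critical points of the coordinate $a$ on $\Sigma$.

The points $x=\pm1$ lie on $\Sigma$, and near them $a=\pm\sqrt{1-b^2-c^2-d^2}$. They are a nondegenerate maximum and a nondegenerate minimum.

At any other critical point $(b,c,d)\neq0$, and Lagrange's condition gives
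$$(-4ac,\ -4ab,\ 1-4a^2)=\lambda\,(b,c,d)$$
for some real $\lambda$. Then $0=h=\lambda(b^2+d^2)=\lambda(c^2+d^2)$, so $\lambda=0$. This leaves the four points
$$\bigl(\pm\tfrac12,\ 0,\ 0,\ \pm\tfrac{\sqrt3}2\bigr).$$
At each of them the tangent plane of $\Sigma$ is the $(b,c)$-plane. The equation of $\Sigma$, in the form $4a^2=1-4(a/d)\,bc$, shows that each is a nondegenerate saddle.

Since $a$ has only one local maximum, $\Sigma$ is connected. Its Euler characteristic is $1-4+1=-2$, so its genus is two. This proves Theorem 1, and with it Theorem A. $\square$

**Remark.** The CR-singular locus is also cut out transversally. Along $\Sigma$ the number $E$ is real, so by (3) the real and imaginary parts of (1) have independent differentials there.

## Appendix. Stein neighbourhoods

**Proposition 3.** *An isotopy supported in an arbitrarily small neighbourhood of $\Sigma$ takes $M=f(S^4)$ to a sphere $M'$ with the following properties. Its CR-singular locus is $\Sigma$ and consists of nondegenerate hyperbolic points. It is locally polynomially convex and has a basis of smoothly bounded, strongly pseudoconvex Stein tubular neighbourhoods.*

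We deform $M$ to the model $w=\bar z^2$, as is done for surfaces in [3]. The function $\Phi$ below is taken from [7, §5], and the way it is used follows [3, 7].

*Proof.* **Coordinates.** Let $X$ be a small neighbourhood of $\Sigma$ in
$$\{\zeta\in\mathbb C^4:\ \zeta\cdot\zeta=1,\ h(\zeta)=0\}.$$
It is a smooth complex surface with $X\cap\mathbb R^4=\Sigma$. Extend the polynomial map $W$ holomorphically. By (3), the vectors $p$ and $W(p)$ span a complement to $T_p\Sigma$ in $\mathbb R^4$. Hence
$$Z=(1+w)\zeta+zW(\zeta)$$
defines a biholomorphism from a neighbourhood of $\Sigma\times\{0\}$ in $X\times\mathbb C^2$ onto a neighbourhood of $\Sigma$ in $\mathbb C^4$.

In the coordinates $(\zeta,z,w)$, the sphere $M$ is tangent along $\Sigma$ to $\Sigma\times\mathbb C\times\{0\}$. Identify $X$ smoothly with a normal disc bundle of $\Sigma$ in $X$. Near $\Sigma$, the sphere is then a graph
$$(p,z)\longmapsto\bigl(\eta(p,z),\,z,\,g(p,z)\bigr),$$
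where $\eta(p,z)$ lies in the fibre over $p\in\Sigma$, and $\eta,g=O(|z|^2)$. On this graph $p\cdot Z-1=g+O(|z|^3)$. So the quadratic part of $g(p,\cdot)$ is the form $q$ computed in Section 2. By (2) and $\kappa<0$, its coefficients satisfy $2\delta>|\beta|$.

**The deformation.** For small $\varepsilon>0$, choose a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\varepsilon,\infty)$, and satisfies $|s\chi'(s)|\le\varepsilon$. A slowly varying function of $\log s$ will do. With $\chi=\chi(|z|)$, deform $\eta$ and $g$ linearly to
$$\tilde\eta=(1-\chi)\eta,\qquad \tilde g=(1-\chi)g+\chi\bar z^2 .$$
This is an isotopy through graphs. Call the resulting sphere $M'$.

Take local holomorphic coordinates on $X$ in which $\Sigma$ is real. For $|z|\le\varepsilon$, the Jacobian determinant of the new graph map with respect to $(p_1,p_2,z,\bar z)$ is
$$\partial_{\bar z}\tilde g+O(|z|^2)=(1-\chi)(\beta z+2\delta\bar z)+2\chi\bar z+O(\varepsilon|z|),$$
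with constants independent of $\varepsilon$. Its modulus is at least
$$\bigl((1-\chi)(2\delta-|\beta|)+2\chi-O(\varepsilon)\bigr)|z| .$$
So for small $\varepsilon$ no new CR-singular points appear. Near $\Sigma$ we have $M'=\Sigma\times\{w=\bar z^2\}$, whose complex tangencies are nondegenerate hyperbolic.

**A plurisubharmonic defining function.** Near $\Sigma$ put
$$\Phi=(1+|z|^2)\bigl(|\operatorname{Im}\zeta|^2+|w-\bar z^2|^2\bigr),\qquad r^2=|\operatorname{Im}\zeta|^2+|w|^2+4|z|^2 .$$
In the Levi matrix of $\Phi$, the $(\zeta,w)$-block is uniformly positive definite, the entries mixing $z$ with $(\zeta,w)$ are $O(r^2)$, and $\Phi_{z\bar z}=r^2+O(r^3)$. The Schur complement of that block is thus $r^2+O(r^3)$. So near $\Sigma$ the function $\Phi$ is plurisubharmonic, and strictly so off $\Sigma$.

Patch $\Phi$ to $\operatorname{dist}(\cdot,M')^2$ by a partition of unity. This gives a smooth function $\rho\ge0$ near $M'$ that equals $\Phi$ near $\Sigma$ and vanishes exactly on $M'$. Along $M'$, its real Hessian $H$ is positive semidefinite with kernel $TM'$. Its Levi form $\frac14\bigl(H(v,v)+H(iv,iv)\bigr)$ is therefore positive definite at every totally real point of $M'$. On a small neighbourhood of $M'$, then, $\rho$ is plurisubharmonic, and strictly so off $\Sigma$.

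Because $H$ is positive definite in the normal directions, the small sublevel sets of $\rho$ form a basis of smoothly bounded tubular neighbourhoods of $M'$. They are strongly pseudoconvex, hence Stein.

Finally, let $B$ be a small closed ball centred on $M'$. The polynomial hull of $M'\cap B$ lies in $B$. It equals the plurisubharmonic hull taken in a slightly larger open ball [4, Theorem 4.3.4], so $\rho\le0$ on it. It is therefore $M'\cap B$. $\square$
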